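# A short proof of Yang's theorem on the BV algebra of a truncated polynomial ring

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Tian Yang's computation of the Batalin–Vilkovisky algebra $HH^*(A;A)$ for $A=R[x]/(x^{n+1})$. The grading by powers of $x$ forces the BV operator to vanish on even classes. One identity for the Euler derivation, proved here from the definitions, then gives all its values on odd classes. No explicit comparison of resolutions is needed.

## 1. The theorem and earlier proofs

Let $R$ be a commutative ring, $n\ge1$ and $N=n+1$. Let $A=R[x]/(x^N)$, with $x$ in cohomological degree $2m$. As in [Y], degrees $|\cdot|$ in Hochschild cohomology are homological.

**Theorem 1.** *Suppose that multiplication by $n+1$ is injective on $R$. Then*
$$HH^*(A;A)=R[x,u,t]/(x^{n+1},\ u^2,\ (n+1)x^nt,\ ux^n),$$
*where $|x|=-2m$, $|u|=-1$ and $|t|=2mn+2(m-1)$. For all $k,l\ge0$, the BV operator satisfies*
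$$\Delta(t^kx^l)=0,\qquad \Delta(t^kux^l)=\bigl(-(k+1)n-k+l\bigr)\,t^kx^l .$$

The hypothesis holds for $\mathbb Z$ and for every field whose characteristic does not divide $n+1$. So Theorem 1 contains the Main Theorem of [Y] in full.

**Earlier proofs.** The ring structure was known before [Y]; see Holm [H] and, for loop homology, Cohen–Jones–Yan [CJY]. The algebraic computations of $\Delta$ that I know pass through explicit chain maps between the periodic resolution and the bar resolution.

- Yang [Y] constructs such a map in every degree and verifies it by several pages of cancellations. He checks explicit cocycles and finds $\Delta$ on eight monomials. He then inducts using the seven-term BV identity, which rests on the theorem of Tradler [T] and Menichi [M].
- The Buenos Aires Cyclic Homology Group [BACH] had computed the dual operator, Connes' $B$, using explicit comparison maps in both directions. Speirs [S, §3] states their result in terms of weights and refers to that computation for the proof.
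- Bian, Itagaki, Kou, Lyu and Zhou [BIKLZ] recently treated all self-injective Nakayama algebras over a field, a class that includes $A$. They also use explicit comparison maps in both directions.

**What is new.** The contribution is the proof. It uses no explicit comparison map, no bar cocycle representing $t$, no evaluation of $\Delta$ on particular cochains, no seven-term identity and no induction. It does not use the Tradler–Menichi theorem or any lemma of [Y]. It treats all $m$ and all the coefficient rings at once.

The ingredients are classical. Step 1 below is the standard periodicity argument. Lemma 2 is the dual of the Cartan homotopy formula of Rinehart [R] and Goodwillie [Go], specialized to the Euler derivation, which is a familiar device in cyclic homology [L, §4.1]. We obtain it by differentiating the twisted identity $bB+Bb=1-T$ of Getzler–Jones [GJ], and we prove the case of that identity that we need. I have not found Theorem 1 derived in this way in the literature.

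## 2. Conventions

Put $\bar A=A/R$. The normalized Hochschild cochains are $C^q=\operatorname{Hom}_R(\bar A^{\otimes q},A)$, with differential $\delta$, cohomology $HH^q$, and cup product
$$(fg)(a_1,\dots,a_{p+q})=f(a_1,\dots,a_p)\,g(a_{p+1},\dots,a_{p+q}).$$
The normalized chains are $C_q=A\otimes\bar A^{\otimes q}$, with Hochschild boundary $b$ and Connes' operator
$$B(a_0,\dots,a_q)=\sum_{i=0}^q(-1)^{qi}(1,a_i,\dots,a_q,a_0,\dots,a_{i-1}).$$
The elements of $A$ have even degree, so they contribute no further signs.

Let $\tau\colon A\to R$ take the coefficient of $x^n$. The pairing
$$\langle f,(a_0,\dots,a_q)\rangle=\tau\bigl(a_0f(a_1,\dots,a_q)\bigr)$$
identifies $C^q$ with the dual of $C_q$, and $\delta$ with the transpose of $b$. The BV operator, with Yang's sign, is defined by
$$\langle\Delta f,c\rangle=(-1)^q\langle f,Bc\rangle\qquad(f\in C^q,\ c\in C_{q-1}).\tag{1}$$

Give $x^i$ **weight** $i$, and give a tensor the sum of the weights of its entries. A cochain has weight $w$ if it raises weights by $w$. Such a cochain pairs nontrivially only with chains of weight $n-w$. Since $b$ and $B$ preserve weight, so do $\delta$ and $\Delta$. Products add weights. A class of weight $w$ in $HH^q$ has degree $-q-2mw$.

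Let $u\in C^1$ be the **Euler derivation**, $u(x^i)=ix^i$. It is a cocycle of weight $0$.

We use two textbook facts [CE, Ge, W].

1. Since $A$ is $R$-free, $HH^*=\operatorname{Ext}^*_{A\otimes A}(A,A)$ can be computed from any free resolution $P$. If $P$ is weight-graded, the identification preserves weights, by the comparison theorem for graded resolutions.
2. The cup product is graded commutative and agrees with the Yoneda product. Thus, to multiply by the class of a cocycle $P_r\to A$, one lifts it to a chain map $P_{*+r}\to P_*$ and precomposes.

## 3. Proof of Theorem 1

The following identity holds over any $R$ and is proved in §4.

**Lemma 2.** *If $a\in HH^q$ has weight $w$, then $\Delta(au)+\Delta(a)\,u=(w-n)\,a$.*

**Step 1: generators.** Write $S=A\otimes A=R[y,z]/(y^N,z^N)$ and $\sigma=\sum_{i=0}^ny^iz^{n-i}$. Then $S$ is the quotient of $(R[z]/(z^N))[y]$ by $(y-z)\sigma=y^N-z^N$. Both factors are monic in $y$, hence are non-zero-divisors in that polynomial ring. So in $S$ each generates the annihilator of the other. This gives the free resolution
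$$P:\qquad\cdots\xrightarrow{\ y-z\ }S\xrightarrow{\ \sigma\ }S\xrightarrow{\ y-z\ }S\longrightarrow A .$$
It is weight-graded if the generators of $P_{2k}$ and $P_{2k+1}$ have weights $kN$ and $kN+1$. Applying $\operatorname{Hom}_S(-,A)$ gives
$$A\xrightarrow{\ 0\ }A\xrightarrow{\ Nx^n\ }A\xrightarrow{\ 0\ }A\xrightarrow{\ Nx^n\ }\cdots.\tag{2}$$

Let $t\in HH^2$ be the class of $1\in A=\operatorname{Hom}_S(P_2,A)$. It has weight $-N$. The identity maps $P_{q+2}\to P_q$ lift this cocycle, so multiplication by $t$ shifts (2) two places to the right. Hence:

- $t^k\colon HH^0=A\to HH^{2k}$ is onto with kernel $(Nx^n)$, for $k\ge1$;
- $t^k\colon HH^1\to HH^{2k+1}$ is bijective.

Since $A$ is commutative, $HH^1$ is the module of $R$-linear derivations of $A$. A derivation is specified by its value $g$ on $x$, subject to $Nx^ng=0$. By the hypothesis on $R$, this condition says $g\in xA$. So $HH^1=Au\cong A/(x^n)$. Altogether,
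$$HH^0=A,\qquad HH^{2k}=\frac{A}{(Nx^n)}\,t^k\quad(k\ge1),\qquad HH^{2k+1}=\frac{A}{(x^n)}\,t^ku\quad(k\ge0).\tag{3}$$

**Step 2: weights.** By (3), all weights of $HH^{2k}$ and $HH^{2k+1}$ lie in the interval
$$I_k=[-kN,\ -kN+n].$$
These intervals are pairwise disjoint, because $n<N$. This has two consequences.

First, $u^2\in HH^2$ has weight $0\notin I_1$, so $u^2=0$. The ring in Theorem 1 therefore maps to $HH^*$, and (3) says that this map is bijective. The degrees of $x,u,t$ follow from the formula $-q-2mw$.

Second, $\Delta\colon HH^{2k}\to HH^{2k-1}$ preserves weight, while its source has weights in $I_k$ and its target has weights in $I_{k-1}$. So it is zero, and $\Delta(t^kx^l)=0$.

**Step 3: odd classes.** Apply Lemma 2 to $a=t^kx^l$, which has weight $l-k(n+1)$. Since $\Delta(a)=0$, we get
$$\Delta(t^kux^l)=\bigl(l-k(n+1)-n\bigr)\,t^kx^l .$$
This is the stated formula. ∎

The BV axioms can be read off from the answer. The operator $\Delta$ is induced by
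$$(x\partial_x-Nt\partial_t-n)\,\partial_u\quad\text{on}\quad R[x,t]\otimes\Lambda[u].$$
This differential operator has order at most two, kills $1$, and has square zero. These properties pass to the quotient $HH^*$.

## 4. Proof of Lemma 2

We deform the identity $bB+Bb=0$ by a parameter that records weight, and then differentiate.

Represent $a$ by a cocycle $f\in C^q$ of weight $w$, and put $s=n-w$. If $s\le0$, then $f$ is zero or a multiple of $x^n\in C^0$, and every term in the lemma vanishes. So assume $s>0$.

**Deform.** Adjoin an indeterminate $\zeta$ to $R$. On tensors of monomials $(a_0,\dots,a_p)\in A^{\otimes(p+1)}$ of total weight $s$, define
$$\begin{aligned}
\lambda(a_0,\dots,a_p)&=(-1)^p\,\zeta^{\operatorname{wt}(a_p)}(a_p,a_0,\dots,a_{p-1}),\\
h(a_0,\dots,a_p)&=(1,a_0,\dots,a_p),\\
d_i(a_0,\dots,a_p)&=(-1)^i(a_0,\dots,a_ia_{i+1},\dots,a_p)\qquad(0\le i<p).
\end{aligned}$$
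For $p\ge1$ let $d_p=d_0\lambda$. Put
$$b'=d_0+\dots+d_{p-1},\qquad b_\zeta=b'+d_p,\qquad L=1+\lambda+\dots+\lambda^p,\qquad B_\zeta=hL,$$
with $b'=b_\zeta=0$ when $p=0$.

The definitions give $d_i\lambda=\lambda d_{i-1}$ and $d_ih=-hd_{i-1}$ for $1\le i\le p$. They also give $d_0h=1$, $d_{p+1}h=-\lambda$ and $\lambda^{p+1}=\zeta^s$. Summing, we obtain
$$b_\zeta(1-\lambda)=(1-\lambda)b',\qquad b_\zeta h+hb'=1-\lambda,\qquad L(1-\lambda)=(1-\lambda)L=1-\zeta^s .$$
Therefore
$$(b_\zeta B_\zeta+B_\zeta b_\zeta)(1-\lambda)=(1-\zeta^s)(b_\zeta h+hb')=(1-\zeta^s)(1-\lambda).$$
Multiply on the right by $L$. Our modules are free over $R[\zeta]$, so we may cancel the non-zero-divisor $1-\zeta^s$. This leaves
$$b_\zeta B_\zeta+B_\zeta b_\zeta=1-\zeta^s.\tag{4}$$

Both operators descend to normalized chains. Indeed, an entry $a_i=1$ with $i\ge1$ stays in a positive position in every term except $d_{i-1}$ and $d_i$, and those two terms cancel. At $\zeta=1$ the operators are $b$ and $B$.

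**Differentiate.** Let $\iota$ and $H$ be the formal derivatives of $b_\zeta$ and $B_\zeta$ at $\zeta=1$. On normalized chains of weight $s$, (4) gives
$$\iota B+B\iota+bH+Hb=-s.\tag{5}$$
Only the last term of $b_\zeta$ involves $\zeta$, so
$$\iota(a_0,\dots,a_p)=(-1)^p\bigl(u(a_p)a_0,a_1,\dots,a_{p-1}\bigr).$$
Equivalently, $\langle g,\iota c\rangle=(-1)^p\langle gu,c\rangle$ for $g\in C^{p-1}$ and $c\in C_p$ of weight $s$.

Now apply (5) to a chain $c\in C_q$ of weight $s$ and pair with $f$. By (1), the first two terms are
$$\begin{aligned}
\langle f,\iota Bc\rangle&=(-1)^{q+1}\langle fu,Bc\rangle=\langle\Delta(fu),c\rangle,\\
\langle f,B\iota c\rangle&=(-1)^q\langle\Delta f,\iota c\rangle=\langle(\Delta f)u,c\rangle .
\end{aligned}$$
The third term vanishes because $\delta f=0$. The fourth is $\langle\delta e,c\rangle$, where $e\in C^{q-1}$ is the cochain of weight $w$ defined by $\langle e,-\rangle=\langle f,H(-)\rangle$. Cochains of weight $w$ are determined by their pairings with chains of weight $s$, so
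$$\Delta(fu)+(\Delta f)u+\delta e=-sf=(w-n)f .$$
Passing to cohomology proves the lemma. ∎

## 5. Complements

Nothing in this section is needed for Theorem 1.

**The generators are Yang's.** This is clear for $x$ and $u$. For $t$, a chain map from $P$ to the normalized bar resolution may be started by sending the generators of $P_0,P_1,P_2$ to
$$1\otimes1,\qquad 1[x]1,\qquad \sum_{i=1}^n1[x^i|x]x^{n-i},$$
since the boundary of the last sum telescopes to $\sigma\cdot1[x]1$. Yang's cocycle is $\bar t(x^i,x^j)=x^{i+j-N}$, read as $0$ when $i+j<N$. It takes the value $1$ on that sum, so it represents $t$.

**The remaining characteristics.** Yang treats fields whose characteristic divides $n+1$ in separate theorems. The same method gives them together, including characteristic $2$.

**Theorem 3.** *If $n+1=0$ in $R$, then*
$$HH^*(A;A)=R[x,v,t]\big/\bigl(x^{n+1},\ v^2-\tbinom{n+1}{2}x^{n-1}t\bigr),\qquad |v|=2m-1,$$
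*with $\Delta(t^kx^l)=0$ and $\Delta(t^kvx^l)=l\,t^kx^{l-1}$.*

*Proof.* Step 1 applies, except that $HH^1$ is now free over $A$ on $v=d/dx$. This class has weight $-1$, and $u=xv$. So $HH^{2k}$ and $HH^{2k+1}$ are free over $A$ on $t^k$ and $t^kv$.

Since $\sigma(z,z)=Nz^n=0$, we can write $\sigma=(y-z)\rho$ in $R[y,z]$. Then $\rho(x,x)=(\partial_y\sigma)(x,x)=\binom N2x^{n-1}$. The class $v$ is represented in (2) by $v(x)=1$. This cocycle is lifted by the maps $P_{q+1}\to P_q$ equal to $1$ for even $q$ and to $\rho$ for odd $q$. Hence $v^2=\binom N2x^{n-1}t$, which gives the ring.

The classes $x,u,t$ come from $R=\mathbb Z$ by change of coefficients, which commutes with products and with $\Delta$. So the formulas for $\Delta$ in Theorem 1 still hold. They give $\Delta(t^kx^l)=0$ and, for $l\ge1$,
$$\Delta(t^kvx^l)=\Delta(t^kux^{l-1})=\bigl(l-(k+1)N\bigr)t^kx^{l-1}=l\,t^kx^{l-1}.$$
Finally, $\Delta(t^kv)\in HH^{2k}$ has weight $-kN-1\notin I_k$, so it is zero. ∎
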